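# Unbounded gaps for APN functions, binary Sidon sets and balanced Boolean functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every almost perfect nonlinear (APN) function on $\mathbb F_2^n$ has nonlinearity $\Omega((n/\log n)^2)$. The best bound previously known for all large odd $n$ was $3$. We deduce this by showing that a Sidon set in $\mathbb F_2^m$ has at most $2^{(m+1)/2}-\Omega((m/\log m)^2)$ elements. Equivalently, the length of a binary linear code of minimum distance five falls short of the sphere-packing bound by an amount tending to infinity. Earlier improvements were by bounded amounts. The same method shows that, for large even $n$, a balanced Boolean function has nonlinearity at most $2^{n-1}-2^{n/2-1}-n/1200$, where the general bound had been $2^{n-1}-2^{n/2-1}-2$.

## 1. Introduction

### APN functions

The *nonlinearity* $\operatorname{nl}(f)$ of $f:\mathbb F_2^n\to\mathbb F_2$ is its Hamming distance from the affine functions. For $F:\mathbb F_2^n\to\mathbb F_2^n$, put $\operatorname{nl}(F)=\min_{b\ne0}\operatorname{nl}(b\cdot F)$. The map $F$ is *APN* if $F(x+u)+F(x)=y$ has at most two solutions for every $u\neq0$ and every $y$. It is a long-standing problem to determine how much nonlinearity the APN property forces.

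For $n\ge3$, Carlet [3] proved $\operatorname{nl}(F)\ge1$, and Czerwinski and Pott [5] proved $\operatorname{nl}(F)\ge2$. Thornburgh [14] obtained $3$ for even $n\ge4$. The best known results are due to Beierle and Kölsch [1]. They proved $\operatorname{nl}(F)\ge3$ for $n\ge5$, and $\operatorname{nl}(F)\ge 2^{n/2}/8+1$ for even $n\ge6$. For odd $n$ they obtained more when an integer next to $2^{n/2}$ happens to be divisible by a large power of two. It remained open whether APN functions of bounded nonlinearity exist in arbitrarily large dimension. We show that they do not.

**Theorem 1.** *There is an absolute constant $c>0$ such that, for all sufficiently large $n$, every APN function $F:\mathbb F_2^n\to\mathbb F_2^n$ satisfies*
$$\operatorname{nl}(F)\ge c\,(n/\log n)^2 .$$
*For every even $n$, it satisfies $\operatorname{nl}(F)\ge 0.16\cdot2^{n/2}-1$.*

The second assertion improves on [1] for even $n\ge12$, though only in the constant. Beierle and Kölsch ask whether $\operatorname{nl}(F)\ge\eta2^n$ for an absolute $\eta>0$. We do not settle that question.

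### Sidon sets and codes

A set $A\subseteq\mathbb F_2^m$ is *Sidon* if the sums of its unordered pairs of distinct elements are all different. Let $s(m)$ be the largest size of such a set. Then $s(m)-1$ is the largest length of a binary linear code with at most $m$ check bits and minimum distance at least five. Counting pairs gives the sphere-packing bound
$$s(m)<2^{(m+1)/2}+\tfrac12. \tag{1}$$

Brouwer and Tolhuizen [2] proved $s(m)\le2^{(m+1)/2}-2$ for odd $m\ge7$. Thornburgh [14] replaced $2$ by $3$ when also $m\equiv3\pmod4$. For even $m$, Czerwinski and Pott [4] improved the counting bound by at most $2$.

**Theorem 2.** *There is an absolute constant $c>0$ such that, for all sufficiently large $m$,*
$$s(m)\le2^{(m+1)/2}-c\,(m/\log m)^2 .$$
*For every $m\equiv3\pmod4$,*
$$s(m)\le2^{(m+1)/2}-0.16\cdot2^{(m+1)/4}+1 .$$

Linearity of the code is essential here. For $m\equiv3\pmod4$ with $m\ge7$, the nonlinear Preparata codes [12] have redundancy $m$, distance five and length $2^{(m+1)/2}-1$. So no bound valid for all codes, such as Delsarte's, can give Theorem 2.

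Theorem 1 follows at once. The graph of an APN function $F$ is a Sidon set, and some affine hyperplane of $\mathbb F_2^{2n}$ contains $2^n-\operatorname{nl}(F)$ of its points. Hence $\operatorname{nl}(F)\ge2^n-s(2n-1)$, as observed in [5].

### Balanced Boolean functions

For even $n\ge4$, a balanced Boolean function has nonlinearity at most $2^{n-1}-2^{n/2-1}-2$ [13]. Dobbertin's conjecture [6] predicts that the last term should grow exponentially with $n$. Lou, Xu and Wang [10] recently replaced $2$ by $4$ for $n=8$, and asked whether this is possible for all even $n\ge8$. We answer their question for large $n$, with an unbounded gain.

**Theorem 3.** *For all sufficiently large even $n$, every balanced $f:\mathbb F_2^n\to\mathbb F_2$ satisfies*
$$\operatorname{nl}(f)\le2^{n-1}-2^{n/2-1}-\frac n{1200}.$$

### Method

If a Sidon set of size $k$ nearly attains (1), most of its Fourier coefficients are close to $\pm\sqrt k$. When $\sqrt k$ is close to a power of two, one can use Nyberg's parity argument [11], averaged over subspaces as in [1].

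For other $k$, we study the signed number $X$ of points of the set in a random affine subspace. This integer lies close to an arithmetic progression determined by $\sqrt k$, which forces its characteristic function to be large at a certain frequency. A central limit theorem for Sidon sets shows that it is small there. The argument fails only if $\sqrt k$ is very close to a power of two divided by an odd integer. In that case a rounding lemma turns approximate divisibility into exact divisibility, which we then rule out. The rounding lemma also gives Theorem 3.

## 2. Random affine sections

Let $G=\mathbb F_2^m$. For $\nu:G\to\mathbb R$, write $\|\nu\|_p$ for the $\ell^p$ norm and
$$\hat\nu(x)=\sum_z\nu(z)(-1)^{x\cdot z}.$$
For a function $f$ of the frequency $x$, let $\mathbb Ef$ be its average, and let $\check f(z)=\mathbb E_xf(x)(-1)^{x\cdot z}$ be its inverse transform. Thus $\mathbb E\hat\nu^2=\|\nu\|_2^2$ and $\|\check f\|_\infty\le\mathbb E|f|$. We set $\operatorname{sgn}0=1$. Logarithms are to base two, and implied constants are absolute.

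For an affine function $\ell(z)=x\cdot z+\epsilon$, put $\hat\nu(\ell)=(-1)^\epsilon\hat\nu(x)$. Given $R=2^r$, choose affine functions $\ell_0,\dots,\ell_r:G\to\mathbb F_2$ independently and uniformly. Define
$$Y_z=(-1)^{\ell_0(z)}\,\mathbf 1[\ell_1(z)=\dots=\ell_r(z)=0],\qquad \ell_\omega=\ell_0+\sum_{i=1}^r\omega_i\ell_i ,$$
and
$$X_R(\nu)=\sum_{z\in G}\nu(z)Y_z=\frac1R\sum_{\omega\in\mathbb F_2^r}\hat\nu(\ell_\omega). \tag{2}$$
The second equality is character orthogonality on $\mathbb F_2^r$.

The *rank* of a set of points is the largest number of affinely independent points in it. The variables $Y_z$ at affinely independent points are independent. In particular, any three of them are independent. If $\{z_1,\dots,z_j\}$ has rank $\rho$, then
$$\mathbb E\,Y_{z_1}\cdots Y_{z_j}=\begin{cases}R^{-\rho}&\text{if $j$ is even and } z_1+\dots+z_j=0,\\0&\text{otherwise.}\end{cases} \tag{3}$$
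In particular, $\mathbb EX_R(\nu)^2=\|\nu\|_2^2/R$.

Call $\nu$ **$R$-integral** if $\hat\nu=\hat T+R\gamma$ for some integer-valued functions $T$ and $\gamma$. The two expressions in (2) show that $X_R(\nu)$ is then always an integer.

**Lemma 4.** *Let $\nu$ be $R$-integral, with $\|\nu\|_2^2\le\delta R$. Let $y$ be any of the numbers $\nu(z)$ or $\hat\nu(x)/R$, and let $\beta$ be its fractional part. Then $\beta(1-\beta)\le\delta$. In particular, $y$ is within $\sqrt\delta$ of an integer.*

*Proof.* Let $X=X_R(\nu)$. Conditioned on $Y_z=1$, the other $Y_{z'}$ are pairwise independent, with mean $0$ and variance $1/R$. So $X$ has conditional mean $\nu(z)$ and conditional variance at most $\delta$.

Now condition instead on $\ell_0$ being the function $z\mapsto x\cdot z$. The $\ell_\omega$ with $\omega\ne0$ are then pairwise independent and uniform, and each $\hat\nu(\ell_\omega)$ has mean $0$ and variance $\|\nu\|_2^2$. So $X$ has conditional mean $\hat\nu(x)/R$ and conditional variance at most $\delta$.

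In either case, take the conditional expectation of $(X-\lfloor y\rfloor)(X-\lfloor y\rfloor-1)\ge0$. ∎

The next lemma is analogous to local correction of Reed–Muller codes. Its fourth-moment step is the simplest case of global hypercontractivity; compare [7, 9].

**Lemma 5 (rounding).** *If $\nu$ is $R$-integral and $\|\nu\|_2^2\le R/16$, then there are integer-valued $T,\gamma$ with*
$$\hat\nu=\hat T+R\gamma,\qquad \|T\|_1+R^2\,\mathbb E|\gamma|\le2\|\nu\|_2^2 .$$

*Proof.* By Lemma 4, every $\nu(z)$ and every $\hat\nu(x)/R$ is within $1/4$ of an integer. If $y$ is within $1/4$ of an integer $q\neq0$, then $y^2-(y-q)^2\ge|q|/2$. This allows two kinds of move.

- If the integer nearest to $\nu(z)$ is $q\neq0$, subtract $q\mathbf 1_{\{z\}}$ from $\nu$. This lowers $\|\nu\|_2^2$ by at least $|q|/2$.
- If the integer nearest to $\hat\nu(x)/R$ is $q\neq0$, subtract $Rq\mathbf 1_{\{x\}}$ from $\hat\nu$. This lowers $\|\nu\|_2^2$ by at least $R^2|q|/(2|G|)$.

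Both moves preserve the hypotheses, and only finitely many can be made. Collect the subtracted terms into $T$ and $\gamma$. These satisfy the stated bound, so it remains to show that the final function, still called $\nu$, is zero.

It satisfies $\|\nu\|_\infty\le1/4$ and $\|\hat\nu\|_\infty\le R/4$. Expand the fourth moment of $X=X_R(\nu)$ using (3). A zero-sum quadruple has four equal entries, two different pairs of equal entries, or four distinct entries. Its rank is $1$, $2$ or $3$ respectively. The sum of $\nu(z_1)\cdots\nu(z_4)$ over all zero-sum quadruples is $\mathbb E\hat\nu^4$, and the first two types contribute nonnegatively. Hence
$$\mathbb EX^4\le\frac{\|\nu\|_4^4}R+\frac{3\|\nu\|_2^4}{R^2}+\frac{\mathbb E\hat\nu^4}{R^3}\le\frac5{16}\cdot\frac{\|\nu\|_2^2}R=\frac5{16}\,\mathbb EX^2 .$$
But $X$ is an integer, so $X^4\ge X^2$. Therefore $\mathbb EX^2=0$, and $\nu=0$. ∎

The third lemma is the monotonicity of the Gowers norms [8].

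**Lemma 6.** *For every $\nu$ and every real $\zeta$,*
$$\mathbb E\cos\big(\zeta RX_R(\nu)\big)\ge\big(\mathbb E\cos(\zeta\hat\nu)\big)^R.$$

*Proof.* Denote the left side by $\Phi_r$. For $r\ge1$, split the sum over $\omega$ in (2) according to $\omega_r$. Given $\ell_1,\dots,\ell_{r-1}$, the two halves are independent, identically distributed and symmetric, because $\ell_0$ and $\ell_0+\ell_r$ are independent and uniform. So $\Phi_r$ is the mean square of a conditional expectation whose mean is $\Phi_{r-1}$. Thus $\Phi_r\ge\Phi_{r-1}^2$. Finally, $\Phi_0=\mathbb E\cos(\zeta\hat\nu)$. ∎

## 3. A central limit theorem for Sidon sets

In this section $A\subseteq G$ is any Sidon set, $k=|A|$, and $2\le R\le k$. Put
$$\lambda=k/R,\qquad X=X_R(\mathbf 1_A).$$
Let $X^*$ be a sum of $k$ independent copies of $Y_z$.

**Lemma 7.** *If $j\ge1$ and $j4^j\le k/2$, then*
$$\big|\mathbb EX^j-\mathbb E(X^*)^j\big|\le\frac{2j^2(4j\lambda)^j}{k}.$$

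*Proof.* Expand both moments as sums over $A^j$. A tuple whose distinct entries are affinely independent contributes equally to both. For any other tuple, of rank $\rho$ say, both contributions lie in $[0,R^{-\rho}]$. The affine span $U$ of such a tuple contains more than $\rho$ points of $A$. We count the possible spans $U$.

Form a chain $U=U_\rho\supset U_{\rho-1}\supset\dots\supset U_1$, where $U_{i-1}$ is an affine hyperplane of $U_i$ containing as many points of $A$ as possible. Then
$$|A\cap U_i|\le2|A\cap U_{i-1}|.$$
By downward induction, each $U_{i-1}$ is spanned by its points of $A$. Otherwise those points, together with a point of $A$ in $U_i\setminus U_{i-1}$, would lie in a hyperplane of $U_i$, contradicting maximality.

Call the step from $U_{i-1}$ to $U_i$ *multiple* if it adds at least two points of $A$. Suppose there are $d$ multiple steps. Then $d\ge1$ and $|A\cap U|\le\rho2^d$. In particular, $U$ contains at most $(j2^d)^j$ tuples.

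There are at most $j^d$ choices for the positions of the multiple steps. There are at most $k$ choices for $U_1$ and for each step that is not multiple. In a multiple step, two of the new points have their sum in the direction space of $U_{i-1}$, which has at most $2^j$ elements. Since $A$ is Sidon, this sum determines the two points, and hence $U_i$.

The difference of the moments is therefore at most
$$\sum_{\rho\le j}\sum_{d\ge1}j^d\,k^{\rho-d}\,2^{jd}\,(j2^d)^j\,R^{-\rho}\le j(j\lambda)^j\sum_{d\ge1}\Big(\frac{j4^j}k\Big)^d\le\frac{2j^2(4j\lambda)^j}k.\qquad∎$$

**Lemma 8.** *Let $J\ge2$ be even, with $2J^2(4J\lambda)^J\le\sqrt k$. For $0\le\xi\le\pi$,*
$$\mathbb E\cos(\xi X)\le e^{-\lambda\xi^2/5}+2e^{300\lambda\xi^2-J}+e^\pi k^{-1/2}.$$

*Proof.* By Lemma 7, the moments of $X$ and $X^*$ of order at most $J$ differ by at most $k^{-1/2}$. The Taylor polynomial of $\cos y$ of degree less than $J$ has error at most $y^J/J!$. Hence
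$$\mathbb E\cos(\xi X)\le\mathbb E\cos(\xi X^*)+\frac{2\,\mathbb E(\xi X^*)^J}{J!}+e^\pi k^{-1/2}.$$
On $[0,\pi]$ we have $1-\cos\xi\ge\xi^2/5$ and $\cosh(e\xi)-1\le300\xi^2$. By independence,
$$\mathbb E\cos(\xi X^*)=\Big(1-\frac{1-\cos\xi}R\Big)^k\le e^{-\lambda\xi^2/5}$$
and
$$\frac{\mathbb E(\xi X^*)^J}{J!}\le e^{-J}\,\mathbb E\cosh(e\xi X^*)=e^{-J}\Big(1+\frac{\cosh(e\xi)-1}R\Big)^k\le e^{300\lambda\xi^2-J}.\qquad∎$$

## 4. Proof of Theorem 2

Let $A\subseteq G$ be a Sidon set of size $k=s(m)$. Put
$$k_0=2^{(m+1)/2},\qquad\Delta=k_0-k,\qquad S=\hat{\mathbf 1}_A .$$
By (1), $\Delta>-1/2$. Let $D$ be the set of elements of $G$ that are not sums of two distinct elements of $A$. Then $0\in D$, and the Sidon property gives
$$|D|=2^m-\binom k2=k_0\Delta-\frac{\Delta^2}2+\frac k2,\qquad S(x)^2=k-2\,\hat{\mathbf 1}_D(x)\quad(x\ne0). \tag{4}$$

### 4.1. The case $m\equiv3\pmod4$

This case refines the argument of [1] by using two moduli. Here $h=\sqrt{k_0}\ge2$ is a power of two, and $\Delta$ is a nonnegative integer. We may assume $\Delta\le h/6$.

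Let $\hat\nu_1(x)$ be $S(x)$ minus a nearest multiple of $h$. Let $\hat\nu_2(x)$ be $S(x)$ minus a nearest odd multiple of $h$. Then $\nu_1$ is $h$-integral. Also $\nu_2$ is $2h$-integral, since $S-h$ is the transform of an integer-valued function. As $S(0)=h^2-\Delta$, Lemma 4 at $x=0$ gives
$$\|\nu_1\|_2^2\ge\Delta-\frac{\Delta^2}h,\qquad\|\nu_2\|_2^2\ge\frac{h^2-\Delta^2}{2h}. \tag{5}$$

For $y\ge0$ we have
$$\tfrac54\operatorname{dist}(y,\mathbb Z)^2+\operatorname{dist}(y,2\mathbb Z+1)^2\le(y^2-1)^2 .$$
Indeed, for $y\ge1/2$ both distances are at most $|y-1|$, and $(y+1)^2\ge9/4$. For $y\le1/2$,
$$(y^2-1)^2-(1-y)^2=y(2-3y+y^3)\ge\tfrac58y\ge\tfrac54y^2 .$$

Apply this with $y=|S(x)|/h$ for $x\ne0$. By (4), $S^2-h^2=-(2\hat{\mathbf 1}_D+\Delta)$ at these points, and
$$\mathbb E(2\hat{\mathbf 1}_D+\Delta)^2=4|D|+4\Delta+\Delta^2\le k_0(4\Delta+2)+1 .$$
The point $x=0$ contributes at most $\frac{21}{16}h^2/2^m<3/k_0$ to $\mathbb E(\frac54\hat\nu_1^2+\hat\nu_2^2)$. Since $k_0\ge4$,
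$$\tfrac54\|\nu_1\|_2^2+\|\nu_2\|_2^2\le4\Delta+3 .$$
Together with (5) and $\Delta\le h/6$, this yields
$$\frac h2-3\le\frac{11}4\Delta+\frac{7\Delta^2}{4h}\le\frac{73}{24}\Delta .$$
So $\Delta\ge0.16h-1$, which proves both assertions of Theorem 2 in this case.

### 4.2. Parameters for the other dimensions

From now on $m$ is large and $m\not\equiv3\pmod4$. We may assume $\Delta\le m^2$, so that $k^2\asymp2^m$. Put
$$\theta=\sqrt k,\qquad t=1+|D|/k .$$
By (4), $1\le t\le2|\Delta|+2\ll m^2$. It suffices to prove $t\gg(m/\log m)^2$. By (4) and Parseval's identity,
$$\mathbb E\big[(|S|-\theta)^2\,\mathbf 1_{x\ne0}\big]\le\frac1k\,\mathbb E\big[(S^2-k)^2\,\mathbf 1_{x\ne0}\big]\le4t. \tag{6}$$

Let $J$ be the largest even integer not exceeding $m/(100\log m)$. Choose a power of two $R_1$ such that $\lambda_1=k/R_1$ satisfies
$$\frac J{2\cdot10^5}<\lambda_1\le\frac J{10^5}.$$
Thus $\lambda_1\asymp m/\log m$. The number $R_1/\theta=\theta/\lambda_1$ is large. Factoring a nearest integer, write
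$$R_1/\theta=2^va+\eta,\qquad v\ge0,\quad a\ge1\text{ odd},\quad|\eta|\le\tfrac12 . \tag{7}$$

### 4.3. The case $2^v\le m^3$

Put
$$R=R_1/2^{2v+1},\qquad\lambda=k/R=2^{2v+1}\lambda_1,\qquad X=X_R(\mathbf 1_A).$$
Choose an integer $b$ with $|b|\le2^v$ and $ab\equiv1\pmod{2^{v+1}}$. By (7),
$$\frac{bR}\theta\equiv2^{-v-1}\Big(1+\frac{b\eta}{2^v}\Big)\pmod1 .$$
So $\beta=\operatorname{dist}(bR/\theta,\mathbb Z)$ lies between $2^{-v-2}$ and $2^{-v}$. Setting $\xi=2\pi\beta\le\pi$, we have
$$4\lambda_1\le\lambda\xi^2\le80\lambda_1 .$$

Since $\lambda\le m^7$, we have $(4J\lambda)^J\le m^{8J}\le2^{0.08m}$, whereas $\sqrt k\asymp2^{m/4}$. So Lemma 8 applies, and for large $m$ it gives
$$\mathbb E\cos(\xi X)\le e^{-4\lambda_1/5}+2e^{-J/2}+e^\pi k^{-1/2}\le e^{-\lambda_1/2}. \tag{8}$$

For a lower bound, let $\zeta=2\pi b/\theta$. Then $\cos(\zeta S)=\cos(\zeta(|S|-\theta))$, so (6) gives
$$\mathbb E\cos(\zeta S)\ge1-\frac{8\pi^2b^2t}k-\frac2{2^m}\ge1-\frac{80b^2t}k .$$
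Since $X$ is an integer, $\cos(\xi X)=\cos(\zeta RX)$. Also $80b^2t/k=o(1)$. By Lemma 6,
$$\mathbb E\cos(\xi X)\ge\Big(1-\frac{80b^2t}k\Big)^R\ge e^{-160b^2t/\lambda}\ge e^{-80t/\lambda_1}.$$
Comparison with (8) gives $t\ge\lambda_1^2/160\gg(m/\log m)^2$, as required.

### 4.4. The case $2^v>m^3$ is impossible

Put $R_0=R_1/2^v$ and $\lambda_0=k/R_0=2^v\lambda_1>m^3$. By (7),
$$\Big|\frac{R_0}\theta-a\Big|\le m^{-3},\qquad a\asymp\frac{R_0}\theta=\frac\theta{\lambda_0},\qquad|R_0-a\theta|\le\frac\theta{2^v}\ll am. \tag{9}$$
In particular, $R_0$ is a power of two greater than one.

**Step 1: $a$ is large.** By (9), $R_0=a\theta(1+O(m/\theta))$. Also $\theta^4=2^{m+1}(1+O(m^2/k))$. Hence
$$P:=R_0^4/2^{m+1}=a^4\big(1+O(m/\theta)\big).$$
The number $P$ is a power of two exceeding $1/2$. It is not $1$, because $4\nmid m+1$. So $P$ is an even integer, while $a$ is odd. Therefore $1\le|P-a^4|\ll a^4m/\theta$, and for large $m$,
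$$a\ge k^{1/10}. \tag{10}$$

**Step 2: an exact congruence.** Let $g(x)=\operatorname{sgn}S(x)$ for $x\ne0$, and let $g(0)=O(\theta)$ be an integer nearest to $ak/R_0$. Define an $R_0$-integral function $\nu$ by $\hat\nu=aS-R_0g$. By (6) and (9),
$$\|\nu\|_2^2\le8a^2t+2(R_0-a\theta)^2+\frac{R_0^2}{2^m}\ll a^2m^2\asymp\frac{R_0m^2}{\lambda_0}\le\frac{R_0}m .$$
Lemma 5 gives integer-valued $T,\gamma$ with
$$aS-\hat T=R_0(g+\gamma),\qquad R_0\,\mathbb E|\gamma|\ll1/m. \tag{11}$$

**Step 3: $T$ has small support.** For every real $y$,
$$\Big|\operatorname{sgn}y-\frac{y(3-y^2)}2\Big|=\frac{(|y|-1)^2(|y|+2)}2\le(y^2-1)^2 .$$
Define
$$p=\frac S\theta\Big(1+\frac{\hat{\mathbf 1}_D}k\Big).$$
For $x\ne0$, (4) shows that $p=y(3-y^2)/2$ with $y=S/\theta$. At the origin, $p(0)=\theta t$. So (6) gives $\mathbb E|g-p|\ll t/k$. Taking inverse transforms, we obtain, uniformly in $z$,
$$\check g(z)=\frac{\mathbf 1_A(z)}\theta+\frac{|D\cap(A+z)|}{\theta k}+O(t/k).$$
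By (11), $T=a\mathbf 1_A-R_0\check g-R_0\check\gamma$. Using (9) and $R_0t/k=t/\lambda_0\ll1/m$, we find
$$T(z)=-\frac{|D\cap(A+z)|}{\theta\lambda_0}+O(1/m).$$
Since $T$ is integer-valued, $T(z)\ne0$ implies
$$|D\cap(A+z)|\ge H:=\theta\lambda_0/2.$$

Two different translates of a Sidon set share at most two points. So if $\operatorname{supp}T$ contains $u\le H/2$ points, inclusion–exclusion gives
$$|D|\ge uH-u(u-1)\ge uH/2 .$$
Now $2|D|/H\le4t\theta/\lambda_0$, which is less than $\lfloor H/2\rfloor$. Taking $u=\min(|\operatorname{supp}T|,\lfloor H/2\rfloor)$ shows that
$$|\operatorname{supp}T|\le4t\theta/\lambda_0\ll am^2. \tag{12}$$

**Step 4: a contradiction.** Take a power of two $R\asymp a^{3/2}$, and let $X=X_R(\mathbf 1_A)$. As $a\ll\sqrt k$, we have $\lambda=k/R\ge1$. Define $X_R(T)$ using the same random affine functions. By (2) and (11),
$$R\big(aX-X_R(T)\big)\equiv0\pmod{R_0}.$$
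By (10) and (12),
$$\Pr[X_R(T)\ne0]\le|\operatorname{supp}T|/R\ll m^2/\sqrt a=o(1).$$
Since $a$ is odd, it follows that $R_0$ divides $RX$ with probability $1-o(1)$. But Chebyshev's inequality gives
$$\Pr\big[|RX|\ge R_0\big]\le kR/R_0^2\asymp R/a^2=o(1).$$
Thus $X=0$ with probability $1-o(1)$.

On the other hand, no four distinct elements of $A$ sum to zero. By (3), $\mathbb EX^2=\lambda$ and $\mathbb EX^4\le\lambda+3\lambda^2\le4\lambda^2$. The Cauchy–Schwarz inequality gives
$$\Pr[X\ne0]\ge\frac{(\mathbb EX^2)^2}{\mathbb EX^4}\ge\frac14 .$$
This contradiction completes the proof of Theorem 2, and hence of Theorem 1. ∎

## 5. Proof of Theorem 3

We use Section 2 with $G=\mathbb F_2^n$. Let $f$ be balanced, let $W$ be the transform of $(-1)^f$, and put $h=2^{n/2}$. Then $W(0)=0$ and $\mathbb EW^2=h^2$. Write $\max|W|=h+K$, so that
$$\operatorname{nl}(f)=2^{n-1}-\frac{h+K}2.$$
Suppose for a contradiction that $K\le n/600$.

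Let $g=\operatorname{sgn}W$ and $d=h-|W|$. Then $d$ is integer-valued, $-K\le d\le h$, and
$$W-hg=-gd. \tag{13}$$
The identity $\mathbb E(h-d)^2=h^2$ says that
$$\mu:=\mathbb Ed=\frac{\mathbb Ed^2}{2h}.$$
As $|d|\le h$, we have $\mu\le\mathbb E|d|/2$. Also $\mathbb E|d|\le\mu+2K$. Hence $\mathbb E|d|\le4K$, and the inverse transform of (13) gives
$$\|\check g\|_\infty\le(1+4K)/h. \tag{14}$$

Because $g$ is odd-valued, $W-hg$ is the transform of a $2h$-integral function. Its value at $0$ is $-h$, so Lemma 4 gives
$$\mu\ge1/4. \tag{15}$$

We now contradict (15) by rounding at a well-chosen modulus. For a power of two $R$, let $d_R$ be the residue of $d$ modulo $R$ in $(-R/2,R/2]$, and let $\delta_R=\mathbb Ed_R^2/R$. Summing over powers of two, we have pointwise
$$\sum_R\frac{d_R^2}R\le\sum_{R\le2|d|}\frac R4+\sum_{R>2|d|}\frac{d^2}R\le2|d| .$$
Thus $\sum_R\delta_R\le8K$. For large $n$, the interval $[2^{n/20},2^{9n/20}]$ contains at least $n/3$ powers of two. One of them, $R$, therefore satisfies
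$$\delta:=\delta_R\le24K/n\le1/25 .$$

Since $R$ divides $h$, (13) gives $-gd_R\equiv W\pmod R$. So $-gd_R$ is the transform of an $R$-integral function of squared norm $\delta R$. By Lemma 5,
$$-gd_R=\hat T+R\gamma,\qquad\|T\|_1\le2\delta R,\qquad R\,\mathbb E|\gamma|\le2\delta .$$
Multiply by $g$ and average. By (14) and $R/h\le2^{-n/20}$,
$$|\mathbb Ed_R|\le\|T\|_1\|\check g\|_\infty+2\delta\le2\delta+o(1). \tag{16}$$

Finally, we have the pointwise inequality
$$\frac{d^2}{2h}\le\frac34(d-d_R)+\frac{d_R^2}{2h}.$$
Indeed, if $d\le R/2$, then $d=d_R$, because $d\ge-K>-R/2$. If $d>R/2$, then $d-d_R\ge2d/3$ and $d^2/(2h)\le d/2$. Averaging the inequality gives
$$\mu\le\tfrac34(\mu-\mathbb Ed_R)+o(1).$$
By (16), $\mu\le6\delta+o(1)\le6/25+o(1)$. This contradicts (15) for large $n$. ∎
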